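\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}[theorem]{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newcommand{\name}[1]{\textnormal{\textbf{[#1]}}}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ans}{\mathtt{ans}}

\begin{document}
\title{Program Synthesis without Realizability Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Saturation-based synthesis of recursion-free programs is known to return only correct programs, and to find a program whenever there is one. When there is none, it may run forever. We determine exactly when this can be avoided. We consider all classes of first-order specifications given by quantifier prefixes, the number of outputs, and the available computable and uncomputable symbols. A class has a sound, complete and terminating synthesis algorithm if and only if its satisfiability problem is decidable and one of six syntactic conditions holds. For equality-free specifications with one output, one-variable assumptions and an existential goal, we obtain such an algorithm from ordered resolution. It decides realizability in doubly exponential time and returns programs with at most triply exponentially many branches. Both bounds are optimal.
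\end{abstract}

\section{Introduction}
Deductive synthesis turns a proof of $\forall\bar x.\exists y.F[\bar x,y]$ into a program that computes $y$ from $\bar x$. Hozzov\'a, Kov\'acs, Norman and Voronkov~\cite{HKNV} carried this out inside a saturation-based prover, for recursion-free programs that may use only designated \emph{computable} symbols. Their main result is partial correctness: a program returned by the saturation loop satisfies the specification. Hajdu, Hozzov\'a, Kov\'acs and Wagner~\cite{HHKW} refined the calculus and proved that it returns a program whenever the specification is \emph{realizable}, that is, whenever a program exists.

Neither result guarantees an answer on an unrealizable specification, and even a valid specification can be unrealizable. In this paper we drop the realizability assumption and ask for total correctness. The algorithm must always stop, either with a correct program or with the correct report that none exists. This is impossible for first-order logic as a whole. We identify all prefix--vocabulary classes on which it is possible.

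\para{Our approach in a nutshell.}
A specification is unrealizable exactly when the computable symbols have one interpretation under which every computable output can be wrong. Different outputs may be refuted by different interpretations of the uncomputable symbols. Thus we have to reason about infinitely many models that share their computable part. For one-variable formulas we describe this family by \emph{knowledge predicates}, which record what the computable facts leave possible, and we saturate a clause set over these predicates. In the other decidable cases we reduce to monadic second-order logic or to a classical satisfiability problem, or we bound the size of a solution.

\para{Contributions.} Our results are as follows; all proofs are in Appendix~\ref{app}.
\begin{itemize}
\item[$\bullet$] We characterize the classes that admit a sound, complete and terminating synthesis algorithm (Theorem~\ref{thm:main}, Sections~\ref{sec:main} and~\ref{sec:rest}). The computable and uncomputable vocabularies are independent parameters. The resulting boundary differs from the one for validity in both directions.
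\item[$\bullet$] We give a terminating saturation algorithm for equality-free specifications with one output, $\exists^*\forall\exists^*$ assumptions and an existential goal, over arbitrary symbols (Theorem~\ref{thm:sat}, Section~\ref{sec:sat}).
\item[$\bullet$] We prove matching lower bounds on its running time and on the size of its programs (Theorem~\ref{thm:opt}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
We work in one-sorted first-order logic without interpreted theories, and write $\simeq$ for equality. Function and predicate symbols have arity at least one; constants are treated separately. MSO stands for monadic second-order logic.

\subsection{Computable Symbols and Programs}
A \emph{specification} consists of a finite signature, whose symbols are marked as computable or uncomputable, and a formula
\[
A_1\land\dots\land A_n\rightarrow\forall\bar x.\exists\bar y.F[\bar x,\bar y]
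\]
with closed \emph{assumptions} $A_i$. We replace the inputs $\bar x$ by fresh computable constants $\bar\sigma$. The \emph{goal} $G[\bar y]$ is $\lnot F[\bar\sigma,\bar y]$, and we put
\[
H[\bar y]:=A_1\land\dots\land A_n\land G[\bar y].
\]
So $H[\bar y]$ says that $\bar y$ is a wrong output. The assumptions and the goal are given in prenex form.

An expression is computable if all its symbols are. Let $\T$ be the set of ground computable terms, which we assume to be nonempty. A \emph{program} is a nested if-then-else expression. Its conditions are quantifier-free ground computable formulas, possibly with equality, and its \emph{branches} are tuples from $\T$. It is \emph{correct} if, in every structure, the branch $\bar t$ that it selects makes $H[\bar t]$ false. A specification is \emph{realizable} if it has a correct program. These are the notions of~\cite{HKNV,HHKW}, with all conditionals moved to the top.

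\subsection{Classes of Specifications}
A \emph{class} $\K$ is given by the following data:
\begin{itemize}
\item a decidable set of function and predicate symbols, each marked as computable or uncomputable;
\item whether equality may occur in specifications;
\item a bound $k\in\{1,2,\dots,\infty\}$ on the number of outputs;
\item nonempty sets $\Pi_A$ and $\Pi_G$ of quantifier prefixes, closed under deleting quantifiers, for the assumptions and the goal respectively.
\end{itemize}
Inputs and constants of both kinds are unrestricted. We require that equality or some predicate symbol is available. A prefix set is \emph{existential} if no member contains $\forall$.

The \emph{satisfiability problem} $\Sat(\K)$ asks, for a specification in $\K$, whether $H[\bar d]$ is satisfiable, where $\bar d$ are fresh constants. It amounts to checking a single proposed output and involves no synthesis.

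\subsection{Classical Decision Problems}
We use the following results; see also~\cite{BGG}. Here $\varphi$ is quantifier-free.
\begin{itemize}
\item[(F1)] Satisfiability is undecidable for sentences $\forall u.\varphi$ built from equality and either two unary function symbols or one binary function symbol~\cite{Gur76}.
\item[(F2)] It is undecidable for equality-free sentences $\forall u\forall v.\varphi$ over one binary predicate and one unary function, and also over one unary predicate and one binary function~\cite{Gur69}.
\item[(F3)] It is decidable for $\exists^*\forall\exists^*$ sentences with equality, arbitrary predicates and one unary function~\cite{Shelah}.
\item[(F4)] The MSO theory of the complete tree with finitely many successor functions is decidable. It is also decidable whether an MSO sentence about one unary function has a countable model~\cite{Rabin}.
\end{itemize}
A symbol simulates one of smaller arity by repeating an argument. Hence (F1) and (F2) show that a class with a function symbol and with decidable $\Sat(\K)$ has one of the following types.
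\begin{itemize}
\item[(S1)] Equality is allowed, and $\Pi_A,\Pi_G$ are existential.
\item[(S2)] Equality is not allowed, and all symbols are unary.
\item[(S3)] Equality is not allowed, and all prefixes lie in $\exists^*\forall\exists^*$.
\item[(S4)] Equality is allowed, there is one function symbol, and all symbols are unary.
\item[(S5)] Equality is allowed, the only function symbol is unary, and all prefixes lie in $\exists^*\forall\exists^*$.
\end{itemize}

\section{Illustrative Example}
\begin{example}
Let $c,f,P$ be computable and $U$ uncomputable. Consider the specification $\exists y.(U(y)\land P(y))$ under the assumptions
\[
U(c),\qquad \forall u.\big(U(u)\land\lnot P(u)\rightarrow U(f(u))\big),\qquad \exists z.(U(z)\land P(z)).
\]
It is valid by the last assumption. For every $n$, the output $f^n(c)$ is correct if it is the first of the terms $c,f(c),\dots$ that satisfies $P$. Thus there are infinitely many correct conditional branches for a saturation loop to collect.

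Yet no program exists. The assumptions have a model in which $P$ fails on all terms $f^n(c)$, and there every branch is wrong. Collecting more branches never reveals this. The algorithm of Section~\ref{sec:sat} stops on this input and reports unrealizability. If we add the assumption $P(f(f(c)))$, it stops with a program.
\end{example}

\section{Synthesis with Guaranteed Termination}\label{sec:main}
\subsection{From Diagrams to Programs}
A \emph{diagram} is the set of all ground computable literals that hold in some fixed structure. A diagram $\Delta$ is an \emph{obstruction} if $\Delta\cup\{H[\bar t]\}$ is satisfiable for every tuple $\bar t$ from $\T$. The model may depend on $\bar t$.

\begin{Lemma}\label{lem:obs}\name{Obstructions}
A specification is realizable if and only if it has no obstruction. If $H$ is equality-free, this remains true when equality literals are omitted from diagrams.
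\end{Lemma}
For equality-free $H$ we always omit them. A diagram is then just a truth assignment to the ground computable atoms.

\subsection{The Classification}
A \emph{total synthesizer} for $\K$ is an algorithm that terminates on every specification in $\K$, returns a correct program if there is one, and reports unrealizability otherwise. Correct programs can be found by enumerating programs and proofs. So a total synthesizer exists exactly when realizability is decidable.

\begin{Theorem}\label{thm:main}\name{Classification}
A class $\K$ has a total synthesizer if and only if $\Sat(\K)$ is decidable and at least one of the following holds.
\begin{itemize}
\item[(a)] There is no computable function symbol.
\item[(b)] Equality is not allowed, and there is no computable predicate symbol.
\item[(c)] Equality is not allowed, and all computable function and predicate symbols are unary.
\item[(d)] Equality is not allowed, $k=1$, and $\Pi_G$ is existential.
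\item[(e)] Equality is allowed, there is exactly one computable function symbol, and it and all computable predicate symbols are unary.
\item[(f)] Equality is allowed, there is exactly one computable function symbol, it is unary, $k=1$, and $\Pi_A,\Pi_G$ are existential.
\end{itemize}
\end{Theorem}
One direction is the following lemma. Sections~\ref{sec:sat} and~\ref{sec:rest} supply the other.

\begin{Lemma}\label{lem:undec}\name{Undecidability}
If $\Sat(\K)$ is undecidable, or none of (a)--(f) holds, then realizability in $\K$ is undecidable.
\end{Lemma}

\begin{remark}
Deciding validity is neither sufficient nor necessary for total synthesis. Take equality, a computable binary predicate, a computable unary function, one output, assumptions with prefix $\forall$, and quantifier-free goals. Validity is decidable by (F3), but there is no total synthesizer. Conversely, take arbitrary predicates, no functions, no quantified assumptions, and goals with prefix $\exists\forall$. The negated specifications include the undecidable class $\forall\exists\forall$, but $\Sat(\K)$ lies in the decidable class $\exists^*\forall^*$~\cite{BGG}, so (a) gives a total synthesizer.
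\end{remark}

\section{Saturation with Knowledge Predicates}\label{sec:sat}
\subsection{States and Labellings}\label{sec:states}
Fix a quantifier-free, equality-free formula $\varphi$ whose only variable is $u$. A \emph{context} is a term or atom, other than $u$ itself, that contains $u$ and no other variable. For contexts $p,p'$ with $p'$ a term, we write $pp'$ for $p[p'[u]]$. A context is \emph{prime} if it is not such a product. Every context has a unique factorization into primes, computable in polynomial time~\cite[Lemma~3]{SV}. The next lemma is a variant of~\cite[Lemma~2]{SV}.

\begin{Lemma}\label{lem:prime}\name{Overlaps of Primes}
For primes $p\neq p'$, at most one pair of ground terms satisfies $p[t]=p'[t']$. For this pair, every subterm of $p[t]$ equals $s[t]$ for a subterm $s$ of $p$, or $s[t']$ for a subterm $s$ of $p'$.
\end{Lemma}

Factorize each non-ground atom of $\varphi$ as $ap_1\cdots p_r$, where the prime $a$ is an atom and the $p_i$ are terms. Let $\Lambda$ be the set of all products $ap_1\cdots p_j$ with $0\le j\le r$. Let $\Pm$ be a finite set of primes containing all these factors.

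A \emph{state} is a truth assignment to $\Lambda$ and to the ground atoms of $\varphi$ that makes $\varphi$ true. For a term $p\in\Pm$, write $q\to_p q'$ if the states $q,q'$ agree on the ground atoms and $q(\lambda p)=q'(\lambda)$ whenever $\lambda p\in\Lambda$. Let $Q$ be the largest set of states in which every member has a $\to_p$-successor for every term $p\in\Pm$. It is computed by repeated deletion.

A Herbrand model of $\forall u.\varphi$ gives each ground term $t$ a state $q_t$, which assigns to $\lambda$ the truth value of $\lambda[t]$. We have $q_t\to_p q_{p[t]}$, so all these states lie in $Q$.

For each ground term $t$ and each term $p\in\Pm$, draw an \emph{edge} $t\to p[t]$. The following terms are \emph{critical}:
\begin{itemize}
\item $t$ and $t'$, whenever $p[t]=p'[t']$ for distinct $p,p'\in\Pm$, and also $p[t]$ if it is a term;
\item $t$, whenever $a[t]$ is a ground atom of $\varphi$ for some $a\in\Pm$.
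\end{itemize}
There are finitely many critical terms, and unification computes them. Any other term has at most one incoming edge.

A nonempty set $D$ of ground terms is \emph{closed} if it contains the critical terms and no edge enters it from outside. A \emph{labelling} of $D$ is a map $t\mapsto q_t$ from $D$ to $Q$ with two properties.
\begin{itemize}
\item[(L1)] All $q_t$ agree on the ground atoms, and $q_t\to_p q_{p[t]}$ for all edges within $D$.
\item[(L2)] For critical $t,t'$ and primes $a,a'\in\Lambda$: if $a[t]=a'[t']$ then $q_t(a)=q_{t'}(a')$, and if $a[t]$ is a ground atom $B$ of $\varphi$ then $q_t(a)=q_t(B)$.
\end{itemize}

\begin{Lemma}\label{lem:label}\name{From Labellings to Models}
The labellings of a closed set are exactly the maps induced on it by Herbrand models of $\forall u.\varphi$. The model can be chosen so that every true atom is a ground atom of $\varphi$ or an instance of a prime in $\Lambda$.
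\end{Lemma}

\subsection{A Terminating Saturation Algorithm}
Let $\K_1$ be the class of equality-free specifications over arbitrary symbols with one output, $\Pi_A=\exists^*\forall\exists^*$ and $\Pi_G=\exists^*$. Skolemize the assumptions into $\forall u.\varphi$. Replace the existential variables of the goal by fresh constants, obtaining a quantifier-free formula $\chi[y]$. All new symbols are uncomputable. Add tautologies to $\varphi$ so that it contains all atoms of $\chi[u]$. Every state then gives $\chi$ a truth value.

Let $\Pm$ consist of the prime factors of the non-ground atoms of $\varphi$. Let $E$ consist of a computable constant $e_0$ and all subterms of critical terms. This set is closed, and it has polynomial size by Lemma~\ref{lem:prime}.

We build a clause set $N$ over a new signature. Each $e\in E\cap\T$ becomes a constant. Each computable term $p\in\Pm$ becomes a unary function symbol, and each computable atom $a\in\Pm$ a unary predicate symbol. Each computable ground atom $B$ of $\varphi$ becomes a propositional atom.

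For each labelling $\gamma$ of $E$ and each $q\in Q$ we add a \emph{knowledge predicate} $K_{\gamma,q}$. Informally, $K_{\gamma,q}(u)$ says that the computable facts permit a model that induces $\gamma$ on $E$ and $q$ at $u$. Write $L^1$ for $L$ and $L^0$ for $\lnot L$. The set $N$ consists of the following clauses, for all $\gamma,q,a,p,B,e,e'$ as above:
\begin{align}
&\lnot K_{\gamma,q}(u)\lor a(u)^{q(a)}\tag{C1}\\
&\lnot K_{\gamma,q}(u)\lor\textstyle\bigvee_{q':\,q\to_p q'}K_{\gamma,q'}(p(u))\tag{C2}\\
&\lnot K_{\gamma,q}(p(u))\lor\textstyle\bigvee_{q':\,q'\to_p q}K_{\gamma,q'}(u)\tag{C3}\\
&\lnot K_{\gamma,q}(e)\qquad\text{if }q\neq\gamma(e)\tag{C4}\\
&\lnot K_{\gamma,\gamma(e)}(e)\lor K_{\gamma,\gamma(e')}(e')\tag{C5}\\
&\lnot K_{\gamma,\gamma(e)}(e)\lor B^{\gamma(e)(B)}\tag{C6}\\
&\textstyle\bigvee_{\gamma}\bigvee_{q\models\chi}K_{\gamma,q}(y)\lor\ans(y)\tag{C7}
\end{align}
The answer literal~\cite{Green} only records instances of $y$. We ignore it when discussing satisfiability, inferences and duplicate clauses. We read a ground term or atom of $N$ as a computable expression by evaluating $p(t)$ to $p[t]$ and $a(t)$ to $a[t]$.

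Each of (C1)--(C6) has exactly one negative knowledge literal. Take finitely many ground instances of them, and fix the values of the other atoms. The satisfying assignments to the knowledge atoms include the all-false one and are closed under union. So there is a \emph{greatest solution}, and unit propagation computes it. In this solution every knowledge atom is a Boolean function of computable atoms.

\para{Algorithm 1} (Terminating saturation for $\K_1$).
\begin{enumerate}
\item Construct $N$.
\item Saturate $N$ under ordered resolution and factoring, discarding duplicates. An atom is smaller than another if its argument is a proper subterm of the other's argument.
\item If the empty clause is not derived, report unrealizability.
\item Otherwise instantiate the refutation to a finite unsatisfiable set $S$ of ground instances of $N$. Let $t_1,\dots,t_r$ be the arguments of its answer literals.
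\item Obtain $C_i$ from the instance of (C7) at $t_i$ by dropping the answer literal and replacing each knowledge atom by its value in the greatest solution of the instances of (C1)--(C6) in $S$.
\item Return $\mathtt{if}\ \lnot C_1\ \mathtt{then}\ t_1\ \mathtt{else}\ \dots\ \mathtt{if}\ \lnot C_{r-1}\ \mathtt{then}\ t_{r-1}\ \mathtt{else}\ t_r$.
\end{enumerate}
The last step is the composition of conditional branches from~\cite[Corollary~3]{HKNV}.

\begin{Theorem}\label{thm:sat}\name{Total Correctness of Saturation}
Algorithm~1 is a total synthesizer for $\K_1$. Steps 1--3 take doubly exponential time, and the returned program has at most triply exponentially many branches.
\end{Theorem}

\begin{Theorem}\label{thm:opt}\name{Optimality}
Realizability in $\K_1$ is \textsc{2-ExpTime}-complete. There are realizable specifications in $\K_1$, of size polynomial in $n$, for which every correct program has at least $2^{2^{2^n}}$ different branches. Both lower bounds need only unary symbols and constants.
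\end{Theorem}
In comparison, satisfiability of one-variable clauses, and hence validity in $\K_1$, is decidable in single exponential time~\cite{SV}.

\section{Synthesis with Restricted Computable Symbols}\label{sec:rest}
We turn to the remaining decidable cases, in which a computable function symbol is present. The first two lemmas handle the types (S1), (S2) and (S4).

\begin{Lemma}\label{lem:unary}\name{Unary Symbols}
Realizability is decidable for types (S2) and (S4). For type (S4) this holds even if $H$ is an MSO formula, provided that obstructions are defined using countable models.
\end{Lemma}

\begin{Lemma}\label{lem:exist}\name{Existential Prefixes}
For a specification of type (S1) one can construct a quantifier-free computable formula $\psi[\bar y]$, with equality, such that the specification is unrealizable if and only if $\forall\bar y.\psi$ is satisfiable.
\end{Lemma}

In the next three lemmas the number of outputs is arbitrary, and the goal may contain a universal quantifier. An uncomputable atom can therefore relate an output to every element of the domain.

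\begin{Lemma}\label{lem:c}\name{Unary Computable Symbols without Equality}
Realizability is decidable for classes of type (S3) satisfying (c).
\end{Lemma}

\begin{Lemma}\label{lem:b}\name{No Computable Predicates}
Realizability is decidable for classes of type (S3) satisfying (b).
\end{Lemma}

\begin{Lemma}\label{lem:e}\name{Unary Computable Symbols with Equality}
Realizability is decidable for classes of type (S5) satisfying (e).
\end{Lemma}

Fact (F3) does not suffice for Lemma~\ref{lem:e}, since it decides only one output at a time. We instead replace $H$ by an MSO formula without the predicates of higher arity that is satisfiable with exactly the same diagrams and outputs.

\section{Related Work}
Answer literals are due to Green~\cite{Green}, and Tammet~\cite{Tammet} proved completeness of resolution for answers with case analysis. The closest results to ours are the soundness theorem of~\cite{HKNV} and the completeness theorem of~\cite{HHKW}. They apply to arbitrary first-order specifications, but give no termination guarantee on unrealizable ones. Hozzov\'a and Bj{\o}rner~\cite{HB} treat quantifier-free specifications with uncomputable symbols by model-based projection. Their method is complete when the required projections can be computed by quantifier elimination, and they leave quantified background axioms to future work.

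Decidability has been studied for other synthesis problems. Syntax-guided synthesis over uninterpreted functions is undecidable~\cite{CRST}. Decidable cases are known for a fragment of second-order logic~\cite{MMSV} and for restricted imperative programs with uninterpreted functions~\cite{KMMMV}. Our classes are modelled on those of the classical decision problem~\cite{BGG}, and our undecidability proofs are short reductions from it.

Several of our tools are borrowed. The factorization of one-variable terms is from Seidl and Verma~\cite{SV}. Knowledge predicates adapt the subset construction for games of incomplete information~\cite{Reif}. Lemma~\ref{lem:exist} is a cover computation in the sense of~\cite{GM}. The proof of Lemma~\ref{lem:e} uses sunflowers~\cite{ER} and the cyclic choice among three groups of witnesses familiar from two-variable logic~\cite{GKV}. Its reduction to MSO is in the spirit of Shelah's theorem~\cite{Shelah} and of the regularity of existential second-order $\exists^*\forall\exists^*$ sentences on strings~\cite{EGG}.

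\section{Conclusions}
We strengthened the known guarantees for recursion-free synthesis to total correctness on every prefix--vocabulary class where this is possible. On $\K_1$, saturation itself gives an optimal decision procedure. We have not determined the exact complexity of the other decidable classes, and our procedures for them are not saturation calculi. Several sorts and interpreted theories are outside the scope of the classification.

\appendix
\section{Proofs}\label{app}

\subsection{Obstructions and Undecidability}
\para{Proof of Lemma~\ref{lem:obs}.}
A program selects the same branch $\bar t$ in all models of a diagram $\Delta$. If $\Delta$ is an obstruction, one of these models satisfies $H[\bar t]$, so the program is incorrect.

Suppose there is no obstruction. By compactness, every diagram contains a finite conjunction $\delta$ such that $\delta\land H[\bar t]$ is unsatisfiable for some $\bar t$. Every structure satisfies one of these $\delta$. By compactness again, finitely many of them cover all structures. Testing them in turn and returning the corresponding $\bar t$ is a correct program.

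Let $H$ be equality-free. The preceding paragraph works verbatim for diagrams without equality literals. If such a diagram $\Delta$ is an obstruction, then each $\Delta\cup\{H[\bar t]\}$ has a Herbrand model after Skolemization. So declaring all distinct terms unequal extends $\Delta$ to an obstruction in the original sense.\qed

\para{Proof of Lemma~\ref{lem:undec}.}
Replace the outputs of a specification by constants $\bar d$ and add an unused output. The result is realizable if and only if $H[\bar d]$ is unsatisfiable. This proves the first claim.

Now suppose that (a)--(f) all fail. In particular there is a computable function symbol. We reduce from satisfiability of a universal sentence $\xi$ over computable symbols, using one input.

If equality is allowed and the computable function symbols are not just a single unary one, take $\xi=\forall u.\varphi[u]$ from (F1) and $G=\varphi[y]$.

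Otherwise the computable symbols include a function, a predicate, and a symbol of arity at least two. Take $\xi=\forall u\forall v.\varphi[u,v]$ from (F2). Since (d) and (f) fail, one of the following applies.
\begin{itemize}
\item If $k\ge2$, take $G=\varphi[y_1,y_2]$.
\item If $\forall\in\Pi_G$, take $G=\forall v.\varphi[y,v]$.
\item If equality is allowed and $\forall\in\Pi_A$, take the assumption $\forall v.\varphi[d,v]$ and the goal $y\simeq d$, with $d$ an uncomputable constant.
\end{itemize}
In every case the diagram of a model of $\xi$ is an obstruction; in the last case, interpret $d$ as the proposed output. Conversely, an obstruction makes all instances of $\varphi$ over $\T$ true, so $\xi$ is satisfiable.\qed

\subsection{States and Labellings}
Let $\rho$ replace all occurrences of a ground term $b$ by a ground term $b'$. For a context $p$, let $p^\rho$ be the result of applying $\rho$ to its maximal ground subterms. A \emph{subcontext} of $p$ is a subterm of $p$ that is a context. Induction on $p$ gives
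\begin{equation}\label{eq:rho}
\rho(p[t])=p^\rho[\rho t]\quad\text{unless $b=s[t]$ for a subcontext $s$ of $p$.}
\end{equation}

\para{Proof of Lemma~\ref{lem:prime}.}
Let $\mu$ be an idempotent most general unifier of $p[v]$ and $p'[v']$ that introduces no new variables. It binds at least one of $v,v'$. If it binds only $v$, then $p[v\mu]=p'[v']$, so $v\mu$ contains $v'$. Then either $p=p'$ or $p'$ is not prime, a contradiction. By symmetry $\mu$ binds both variables, so it is ground. Hence the solution is unique, over any signature.

Suppose a subterm $b$ of $p[t]$ has neither of the stated forms. Then it occurs in $t$. Replace it by a fresh constant. By~\eqref{eq:rho}, $(\rho t,\rho t')$ is a second solution, a contradiction.\qed

\para{Proof of Lemma~\ref{lem:label}.}
Every Herbrand model induces a labelling. Conversely, extend a labelling of $D$ to all ground terms by induction on size. If $t\notin D$ has an incoming edge $s\to t=p[s]$, this edge is unique, and we choose $q_t\in Q$ with $q_s\to_p q_t$. If it has none, we reuse any label from $D$. No edge enters $D$ from outside, so (L1) now holds everywhere.

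Give $a[t]$ the value $q_t(a)$ for each prime $a\in\Lambda$. Give the ground atoms of $\varphi$ their common values, and make all other atoms false. This is well defined by (L2), because $a[t]=a[t']$ implies $t=t'$. Since $q_t(\lambda p)=q_{p[t]}(\lambda)$, induction on the number of factors shows that $\lambda[t]$ has the value $q_t(\lambda)$ for every $\lambda\in\Lambda$. Hence $\varphi[t]$ holds for all $t$.\qed

\subsection{The Saturation Algorithm}
\para{Proof of Theorem~\ref{thm:sat}.}
\emph{Termination.} The set $N$ has exponential size. Each of its clauses has one of two shapes. Either all its atoms have the forms $B$ and $P(e)$, or all have the forms $P(u)$ and $P(p(u))$.

These shapes are preserved. An atom $P(u)$ is maximal only in a clause without function symbols, and resolving on it substitutes a variable, a term $p(u)$ or a constant into that clause. An atom $P(p(u))$ unifies only with its variants and with $P(u')$. Factoring only merges duplicates. There are doubly exponentially many clauses of these shapes, which gives the time bound. Ordered resolution is refutationally complete for this ordering~\cite[Lemma~1]{SV}, so step~3 reports unrealizability exactly when $N$ is satisfiable.

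A refutation has at most doubly exponential length. Each inference adds at most one function symbol to the instance of a variable; unconstrained variables are set to $e_0$. So the terms in $S$ have at most doubly exponential depth, and there are at most triply exponentially many of them.

\smallskip
\emph{Correctness of the program.} Suppose $H[t_i]$ holds in some structure. Then there is a Herbrand model $V$ of $\forall u.\varphi\land\chi[t_i]$ that agrees with it on the computable atoms. Declare $K_{\gamma,q}(t)$ true if $V$ induces $\gamma$ on $E$ and $q$ at $t$. This satisfies all instances of (C1)--(C6), and the instance of (C7) at $t_i$. That instance is positive, so it also holds in the greatest solution. Thus $C_i$ is true. We have shown that $\lnot C_i$ implies $\lnot H[t_i]$.

Moreover, $C_1\land\dots\land C_r$ is unsatisfiable, since otherwise the greatest solution would yield a model of $S$. So the program is correct.

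\smallskip
\emph{Correctness of the negative answer.} Let $I$ be a model of $N$. The edges that enter $\T\setminus E$ make $\T$ a forest. Its roots are the members of $E\cap\T$ and the terms without incoming edges. Define $\nu:\T\to I$ by $\nu(e)=e^I$ for $e\in E\cap\T$, by $\nu(t)=e_0^I$ for the other roots, and by $\nu(p[t])=p^I(\nu(t))$ along the forest edges.

Fix $t\in\T$. By (C7), $K_{\gamma,q}(\nu(t))$ holds for some $\gamma$ and some $q\models\chi$. We choose states $q_s$ for all $s\in\T$, with $q_t=q$, so that $K_{\gamma,q_s}(\nu(s))$ holds and each forest edge labelled $p$ respects $\to_p$.
\begin{itemize}
\item Use (C3) to go from $t$ back to its root. This root has image $e^I$ for some $e$, and by (C4) its state is $\gamma(e)$.
\item By (C5), each other root, with image defined as $e'^I$, can be given the state $\gamma(e')$.
\item Use (C2) to label the rest of the forest.
\end{itemize}
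Together with $\gamma$ this is a labelling of the closed set $E\cup\T$. Lemma~\ref{lem:label} gives a Herbrand model $V_t$ of $\forall u.\varphi\land\chi[t]$.

By (C1), a computable atom $a[s]$ with $a\in\Lambda$ prime has the value $a^I(\nu(s))$ in $V_t$. By (C6), a computable ground atom $B$ of $\varphi$ has the value $B^I$. All other computable atoms are false. So the diagram of $V_t$ does not depend on $t$, and it is an obstruction.\qed

\para{Proof of Theorem~\ref{thm:opt}.}
Consider the following game on words of length $2^n$ over an alphabet $\Sigma$, starting from a given short word padded with blanks. In each round Eve picks a bit $i$ and Adam then picks a bit $j$. A local rule $\delta_{ij}:\Sigma^3\to\Sigma$ rewrites every cell from its window of three cells, with blanks beyond the ends. Eve wins if a designated symbol $\mathsf{rej}$ never appears. This game simulates alternating exponential space, so deciding the winner is \textsc{2-ExpTime}-hard~\cite{CKS}.

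We use a computable constant $c$ and computable unary functions $r,s_0,s_1$. A term $w$ built from $c,s_0,s_1$ represents a position, and $r^m(w)$ represents its $m$-th cell. Computable unary predicates mark positions ($\mathit{Pos}$) and cells ($\mathit{Cell}$). Further ones store an $n$-bit address, a window, and Eve's choice. One-variable assumptions of polynomial size say the following.
\begin{itemize}
\item $\mathit{Pos}(c)$ holds. If $\mathit{Pos}(u)$ holds, then $u$ is a cell with address $0$, and $\mathit{Pos}(s_0(u))$ and $\mathit{Pos}(s_1(u))$ hold.
\item If $u$ is a cell with address below $2^n-1$, then $r(u)$ is a cell with the next address, the same choice, and a correctly overlapping window.
\item Each cell has exactly one window. It contains no $\mathsf{rej}$ and shows a blank beyond either end.
\item The cells at $c$ spell the initial word. This uses one more predicate, propagated from $c$ along $r$.
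\end{itemize}
Add an uncomputable constant $d$, uncomputable predicates $U,U_0,U_1$, and for $j\in\{0,1\}$ the assumptions
\[
U(r(u))\to U(u),\qquad U(u)\land\mathit{Pos}(u)\to U_j(s_j(u)),\qquad U_j(u)\to U_j(r(u)).
\]
A last assumption says: if $U_j(u)$ holds and $u$ is a cell with the address of $d$, then its middle symbol is $\delta_{ij}$ applied to the window of $d$, where $i$ is the choice stored at $d$. The goal says: if $y$ is a cell, then $U(y)$ holds and $d$ stores the same address, window and choice as $y$.

An obstruction describes a tree of $\mathsf{rej}$-free positions starting from the initial word. Its model for the output $r^m(w)$ shows that the $m$-th cells of $s_0(w)$ and $s_1(w)$ are computed correctly. So it describes a winning strategy for Eve.

Conversely, take such a tree, possibly with incorrect moves, and let $\Delta$ mark exactly its positions and cells. If $t$ is not a cell, then empty $U,U_0,U_1$ satisfy $H[t]$. Suppose $t=r^m(w)$ is a cell and both moves from $w$ are correct. Copy the data of $t$ to $d$, and make all other computable atoms over $d$ false. Make $U$ true exactly on $r^l(w)$ for $l\le m$, and $U_j$ exactly on the terms $r^l(s_j(w))$. This satisfies $H[t]$. Hence a winning strategy gives an obstruction, which proves hardness.

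For the size bound, use words of length $2^{n+O(1)}$. Let $\delta_{ij}$ erase everything when $i\ne j$. When $i=j$, let it perform one step of a binary counter that first writes $\mathsf{rej}$ in round $h>2^{2^n}$. Blank words stay blank. Adam wins by copying Eve, so the specification is realizable.

Fix any sequence of $h$ bits, and take the tree in which Eve plays this sequence whatever Adam does, and then plays arbitrarily. Replace the position reached by $h$ copied moves, and all its descendants, by blank words. The only incorrect move now leaves the position $w$ reached by $h-1$ copied moves. By the previous construction, every output other than a cell of $w$ is wrong in some model of this diagram. So a correct program has a cell of $w$ among its branches. There are $2^{h-1}$ possible $w$.\qed

\subsection{Unary Symbols and Existential Prefixes}
\para{Proof of Lemma~\ref{lem:unary}.}
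For (S2), consider the algebra freely generated by the constants and countably many further elements. It maps homomorphically onto any countable model, and pulling back the predicates preserves equality-free formulas. So only models on this algebra matter. It is a countable forest of complete trees, MSO-interpretable in a complete tree, and $\T$ is definable in it. An obstruction exists if and only if there are sets $\bar P$ such that, for all $\bar y$ in $\T$, some interpretation of the predicates satisfies $H[\bar y]$ and agrees on $\T$ with $\bar P$ for the computable ones. This is an MSO sentence, so (F4) applies.

For (S4), let $f$ be the function symbol, which is computable. Let $\Theta$ be the following MSO sentence about $f$. There are values for the computable constants, generating a set $T$, and interpretations of the computable predicates on $T$, with this property: for every $\bar y$ in $T$ there is an $f$-closed set $M\supseteq T$, and an interpretation of all symbols on $M$ extending the given one, that satisfies $H[\bar y]$.

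If $\Theta$ has a countable model, the diagram of $T$ is an obstruction. Conversely, given an obstruction, choose a countable model for each output. In all of them the computable constants generate the same structure $T$. Since $f$ is unary, their union, disjoint outside $T$, is a countable model of $\Theta$. Apply (F4).\qed

\para{Proof of Lemma~\ref{lem:exist}.}
Skolemize so that $H$ is quantifier-free. An \emph{arrangement} $\alpha$ is a partition of the subterms of $H$, together with truth values for its atoms, that respects congruence and makes $H$ true.

We give computable names to some blocks, inductively. A block containing an output variable or a computable constant is named by it. A block containing $g(\bar s)$, with $g$ computable and all of $\bar s$ in named blocks, is named by $g$ applied to their names. Each block keeps its first name. Let $\psi_\alpha$ state that:
\begin{itemize}
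\item the names of different blocks denote different elements;
\item every term that these rules offer as a name for a block equals its name;
\item every atom of $H$ with a computable predicate and arguments in named blocks has its prescribed value on their names.
\end{itemize}
A model of $H$ satisfies $\psi_\alpha$ for the arrangement $\alpha$ that it induces.

Conversely, let the structure $T$ described by $\Delta$ satisfy $\psi_\alpha[\bar t]$. Identify the named blocks with the values of their names, and add a new element for every other block. Interpret the symbols on blocks as $\alpha$ prescribes. For a computable symbol, the only prescribed entries with all arguments in $T$ are those checked by $\psi_\alpha$. So there is no conflict, and filling in the other entries gives a model of $\Delta\cup\{H[\bar t]\}$.

Put $\psi=\bigvee_\alpha\psi_\alpha$. Then $\Delta$ is an obstruction exactly when $T\models\forall\bar y.\psi$. Universal sentences pass to substructures, so the lemma follows.\qed

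\subsection{One Universal Quantifier without Equality}
For type (S3), treat $\bar y$ as constants and Skolemize $H$ into $\forall u.\varphi[u,\bar y]$. For a tuple $\bar t$ from $\T$ we apply Section~\ref{sec:states} to $\varphi[u,\bar t]$. Here \emph{bounded} means bounded by a computable function of the specification, independently of $\bar t$.

The \emph{parameters} are the values, under $\bar y\mapsto\bar t$, of the subterms of $\varphi$ that do not contain $u$. Let $\Pm$ be the set of all primes that have at most $|\varphi|$ non-ground positions and whose maximal ground subterms are parameters. This set has bounded size and contains the prime factors of the non-ground atoms of $\varphi[u,\bar t]$. Every subcontext of a member is a product of at most $|\varphi|$ members. Lemma~\ref{lem:prime} gives:
\begin{itemize}
\item[($*$)] There are boundedly many critical terms, and all but boundedly many of their subterms are subterms of $\bar t$.
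\end{itemize}

\para{Proof of Lemma~\ref{lem:c}.}
Add tautologies so that $P(u)\in\Lambda$ for every computable predicate $P$. Up to renaming of parameters, the sets $\Pm,\Lambda,Q$ and the relations $\to_p$ depend only on which parameters coincide. This leaves finitely many cases.

By ($*$), the critical terms have boundedly many uncomputable subterms. So we can compute a finite, subterm-closed set $S$ of terms in variables $\bar z$ with the following property: for every $\bar t$, some values of $\bar z$ in $\T$ make $S[\bar z]$ contain all critical terms. It suffices to take all terms of bounded depth in boundedly many variables.

We claim that $\Delta\cup\{H[\bar t]\}$ is satisfiable if and only if the following holds.
\begin{quote}
For all $\bar z$ in $\T$ there is a map from $\T\cup S[\bar z]$ to $Q$ that satisfies (L1), satisfies (L2) for all terms of its domain, and gives $P(u)$ at each $t\in\T$ the value of $P(t)$ in $\Delta$, for every computable $P$.
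\end{quote}
A Herbrand model induces such maps for all $\bar z$. Conversely, for suitable $\bar z$ the domain is closed, and Lemma~\ref{lem:label} applies.

Such a map is given by $|Q|$ subsets of $\T$ and one state for each member of $S$, where equal terms must receive equal states. The conditions on it, and the case distinction on parameters, refer to equations between expressions whose variables range over $\T$. Decomposing such an equation gives either a clash or a conjunction of equations between computable terms. All computable functions are unary, so $\T$ is a finite forest of complete trees, and the displayed condition is an MSO formula about $\Delta$ and $\bar t$. Hence the existence of an obstruction is decidable by (F4).\qed

\para{Proof of Lemma~\ref{lem:b}.}
The only diagram is empty. So the specification is realizable if and only if $\forall u.\varphi[u,\bar t]$ is unsatisfiable for some $\bar t$ from $\T$; call such a $\bar t$ a \emph{solution}. Lemma~\ref{lem:label} decides whether a given tuple is a solution. It therefore suffices to bound a solution $\bar t$ of least size. Let $D$ be the least closed set containing a fixed constant. It has no labelling.

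\smallskip
\emph{Shrinking.} Let $\rho$ replace a subterm $b$ of $\bar t$, not a parameter, by a smaller computable term. By minimality, $\forall u.\varphi[u,\rho\bar t]$ has a Herbrand model $V$. As $b$ is not a parameter, $\rho$ maps each parameter $s[\bar t]$ to $s[\rho\bar t]$.

For a ground term $t$, let $q(t)$ give $\lambda\in\Lambda$ the value of $\lambda^\rho[t]$ in $V$, and give a ground atom $B$ the value of $\rho B$. These are states for $\varphi[u,\bar t]$, and $q(t)\to_p q(p^\rho[t])$. So they lie in $Q$.

Consider the map $t\mapsto q(\rho t)$ on $D$. By~\eqref{eq:rho}, it can violate (L1) on an edge $t\to p[t]$ only if $b=s[t]$ for a subcontext $s$ of $p$. It can violate (L2) only if $b=s[t]$ for a critical $t$ and a subcontext $s$ of a member of $\Pm$.

\smallskip
\emph{The set $D$ is bounded.} Call a member of $D$ \emph{plain} if it is a subterm of $\bar t$, is neither critical nor a parameter, and has exactly one incoming and one outgoing edge in $D$.

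Follow each edge entering a critical term backwards, until reaching a critical term or a term without incoming edges. These boundedly many paths cover the edges of $D$. Two of them that meet at a non-critical term coincide from there on. With ($*$), it follows that all but boundedly many members of $D$ are plain. So if $D$ exceeds a computable bound, it contains a path $x_0\to\dots\to x_L$ of plain terms with $L=|\varphi|+2^{|Q|^2}$.

Let $R_j\subseteq Q\times Q$ be the composition of the relations $\to_p$ along the first $j$ edges. Choose $|\varphi|\le i<j\le L$ with $R_i=R_j$, and let $\rho$ replace $x_j$ by $x_i$.

Suppose $x_j=s[t]$, where $s$ is a product of $r\le|\varphi|$ members of $\Pm$. Incoming edges along the path are unique, so $t=x_{j-r}$. This term is not critical, and its only outgoing edge in $D$ leads to $x_{j-r+1}$, which contains $x_j$ only if $r=1$. Hence $t\mapsto q(\rho t)$ can fail to be a labelling only on the edge $x_{j-1}\to x_j$.

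Now $\rho$ fixes $x_0,\dots,x_i$ and maps $x_j$ to $x_i$. So $(q(\rho x_0),q(\rho x_j))\in R_i=R_j$. We can therefore relabel $x_1,\dots,x_{j-1}$ so that the first $j$ edges satisfy (L1). These terms are plain, so no other condition is affected. This gives a labelling of $D$, a contradiction.

\smallskip
\emph{The solution is bounded.} Only boundedly many terms are parameters or have the form $s[t]$, with $t\in D$ and $s$ a subcontext of a member of $\Pm$. Every other subterm of $\bar t$ is a constant. Otherwise, replacing it by a computable constant would give a labelling of $D$. Thus $\bar t$ has boundedly many distinct subterms.\qed

\subsection{One Universal Quantifier with Equality}
\para{Proof of Lemma~\ref{lem:e}.}
Let $f$ be the function symbol. Treat the outputs and the leading existential variables as constants. Name all subterms by existential variables, and split on the equalities among the variables. This brings $H$ into the form
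\[
\forall v_0.\ \bigvee_i\exists v_1\dots v_{m_i}.\ \delta_i,
\]
where each $\delta_i$ is a conjunction of the following: $v_a\not\simeq v_b$ for all $a\neq b$; some equations $f(v_a)\simeq v_b$ and $v_a\simeq c$; and some predicate literals on variables. Discard any $\delta_i$ that contains complementary literals, or two equations for the same $f(v_a)$. Choose $m>m_i$ for all $i$.

The equations $f(v_a)\simeq v_b$ form a graph on the \emph{positions} $0,\dots,m_i$, with out-degree at most one. A position is \emph{near} if it lies in the connected component of $0$, and \emph{far} otherwise. Any two near positions lead to a common position in fewer than $m$ steps each.

A \emph{frame} for an element $u$ is an index $i(u)$ with a tuple $w_u$ that has $w_u(0)=u$ and satisfies the equations and disequations of $\delta_{i(u)}$. It is a \emph{witness} if it also satisfies the predicate literals. Let $\nr(u)$ be the set of its near values.

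The \emph{core} $C$ of a structure consists of the elements $f^j(c)$, for constants $c$, and the elements on $f$-cycles. Put
\[
\Loc(x)=\{f^b(x):b\le m\}\cup\{z\in C: f^a(z)=f^b(x)\text{ for some }a,b\le m\}.
\]
An element has at most one preimage on a cycle. For each constant $c$, it has at most one preimage of the form $f^j(c)$ that is not on a cycle. Composing these partial inverses with powers of $f$ gives a fixed finite list of MSO-definable partial functions whose values at $x$ cover $\Loc(x)$. Let $\beta$ be the length of this list plus $m$.

A choice of frames is \emph{sparse} if each element $x$ has a set $N(x)\ni x$ of at most $\beta$ elements, such that any $x,z\in\nr(u)$ satisfy $x\in N(z)$ or $z\in N(x)$.

\para{Step 1: unravelling.}
Take a countable structure $M$ with a frame for every element. We build a countable extension $M'$ with the same core, an $f$-homomorphism $h:M'\to M$ that fixes $M$ and has $h^{-1}(C)=C$, and frames $w'_u$ with $h\circ w'_u=w_{h(u)}$.

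Process all elements $u$ one at a time, including those created along the way. Write $w=w_{h(u)}$ and define $w'_u(a)$ as follows.
\begin{itemize}
\item If $a$ is far or $w(a)\in C$, put $w'_u(a)=w(a)$.
\item Otherwise, if $0$ leads to $a$ in $j$ steps, put $w'_u(a)=f^j(u)$. Here $j$ is unique, since a position on a cycle has its value in $C$.
\item Otherwise let $w'_u(a)$ be an element \emph{new for $u$}, mapped by $h$ to $w(a)$. The position $a$ has a successor $b$, and we define the $f$-image of this element to be $w'_u(b)$.
\end{itemize}
Because $h^{-1}(C)=C$, we have $w'_u(a)=f^j(u)$ whenever $0$ leads to $a$ in $j$ steps, also in the first case. So all equations hold. The disequations hold because $h\circ w'_u=w$. The new elements lie on no cycle, so the core is unchanged. Two further properties follow from the definitions:
\begin{itemize}
\item[(U1)] $h(\Loc(x))\subseteq\Loc(h(x))$ for every $x$.
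\item[(U2)] The near values of $w'_u$ that are not new for $u$ lie in $\Loc(u)$. Any two of them, $x$ and $z$, satisfy $x\in\Loc(z)$ or $z\in\Loc(x)$.
\end{itemize}
Let $N(x)$ be $\Loc(x)$ together with the near values of the frame, if any, for which $x$ was created. By (U2), the new frames are sparse. If the old frames were witnesses, pulling back all predicates along $h$ makes the new ones witnesses too.

\para{Step 2: few far values.}
We compute a number $s$ with the following property. In any model with sparse witnesses, after changing only predicates of arity at least two, there are witnesses whose far values all lie in one set of at most $s$ elements.

Enumerate $N(x)$ as $N_1(x)=x,N_2(x),\dots,N_\beta(x)$, and extend $N$ to sets by union. Join each $x$ to the other members of $N(x)$. Every finite subgraph has a vertex of degree below $2\beta$, so the graph has a proper colouring with $2\beta$ colours. The near values of a witness get different colours. The \emph{kind} of $u$ consists of $i(u)$ and the colours at the near positions of $w_u$. Let $\hat w_u$ be the tuple of all $N_j(w_u(a))$ with $a$ far.

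\smallskip
\emph{Kernels.} A partial tuple $\kappa$ is a \emph{kernel} of a family of tuples of equal length if, for every finite set, some member extends $\kappa$ and has all its other entries outside that set. Every member is a kernel, so it extends a minimal one.

There are only finitely many minimal kernels. Otherwise, take an infinite sequence of distinct ones with the same domain, and pass to a subsequence in which each coordinate is constant or injective. The restriction to the constant coordinates is a smaller kernel, a contradiction.

\smallskip
\emph{Levels.} Put $Y_{-1}=\emptyset$ and define finite sets $Y_0\subseteq\dots\subseteq Y_{2m+1}=Y$ as follows. The \emph{$\ell$-class} of $u$ is determined by its kind, the near positions at which $w_u$ has a value in $Y_{\ell-1}$, and those values. There are finitely many $\ell$-classes. The kernels of a class are those of the family of its tuples $\hat w_u$. Obtain $Y_\ell$ by adding to $Y_{\ell-1}$ the entries of all minimal kernels of all $\ell$-classes.

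The \emph{level} of $u$ is the least $\ell\ge0$ with $\nr(u)\cap Y_{\ell-1}=\nr(u)\cap Y_{\ell+1}$. It is at most $2m$, since $|\nr(u)|\le m$.

\smallskip
\emph{Donors.} For every $\ell\le2m$, every $\ell$-class, every minimal kernel $\kappa$ of it, and every \emph{group} $g\in\mathbb Z/3$, choose $m\beta+1$ \emph{donors}. A donor is a member $u^*$ of the class such that $\hat w_{u^*}$ extends $\kappa$. Its \emph{petal} $X$ is the set of the remaining entries. Choosing donors in succession, we make the petals pairwise disjoint and disjoint from $N(Y)$.

Let $X^\circ$ be the set of far values of $w_{u^*}$ that lie in $X$. For $p\in X^\circ$ we have $N(p)\subseteq Y_\ell\cup X$. This gives the following property.
\begin{itemize}
\item[($\dagger$)] If $\nr(u')$ meets $X^\circ$ for a donor chosen at level $\ell$, then $u'$ has level at most $\ell+1$, and $\nr(u')$ meets no such set of another donor.
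\end{itemize}
Indeed, let $p\in X^\circ\cap\nr(u')$ and $z\in\nr(u')$. If $z\in Y$, then $p\notin N(z)$, so $z\in N(p)$ and hence $z\in Y_\ell$. Thus $\nr(u')\cap Y\subseteq Y_\ell$, which bounds the level. If $z$ lay in the corresponding set of another donor, disjointness of petals would exclude both $z\in N(p)$ and $p\in N(z)$.

\smallskip
\emph{New witnesses.} Let $u$ have level $\ell$. Choose a minimal kernel of its $\ell$-class that $\hat w_u$ extends. If $\nr(u)$ meets the set $X^\circ$ of a donor in group $g$, use group $g+1$; otherwise use group $0$. Among the $m\beta+1$ donors for this class, kernel and group, choose one whose petal $X$ is disjoint from $N(\nr(u))$.

Keep the near values of $w_u$, and take the far values from the donor. Each far value is either unchanged and in $Y_\ell$, or lies in $X^\circ$. So the values are distinct, and the result is a frame.

Consider a predicate literal required by this frame. If it has no argument in $X^\circ$, it is a literal of the old witness of $u$. If all its near arguments lie in $Y_{\ell-1}$, it is a literal of the donor's old witness. In both cases it is true. Otherwise it has an argument $p\in X^\circ$ and an argument $x\in\nr(u)\setminus Y_{\ell+1}$, by the definition of the level. Its predicate then has arity at least two, and we redefine this atom to make the literal true.

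We must show that no new frame, say that of $u'$ with petal $X'$, requires the opposite value of this atom. Suppose the atom occurs in that frame. Since $p\notin Y$, there are two cases.
\begin{itemize}
\item Suppose $p\in X'^\circ$. Then $u$ and $u'$ have the same donor. So they have the same kind and the same far values. By the colouring, a common near value also occupies the same position in both frames. The two literals therefore come from the same atom of the same $\delta_i$, and have the same sign.
\item Suppose $p\in\nr(u')$. By ($\dagger$), the far values of $u'$ lie in $Y_{\ell+1}\cup X'^\circ$. So $x\in\nr(u')$ or $x\in X'^\circ$. In the first case, $p\in N(x)$ or $x\in N(p)\subseteq Y_\ell\cup X$. Both contradict $x\notin Y_{\ell+1}$ together with $X\cap N(\nr(u))=\emptyset$. In the second case, the group of each of the two donors is one more than that of the other, which is impossible modulo~$3$.
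\end{itemize}
Hence the new frames are witnesses, and their far values are far values of donors.

\smallskip
\emph{Uniformity.} Expand the models by symbols for the witnesses, their indices, the functions $N_j$ and the colouring. The expansions form a finitely axiomatized first-order class.

The construction of the new witnesses used only the nested finite sets $Y_\ell$ and a finite list of classes, partial tuples and donors. It needed the listed tuples for level $\ell$ to have entries in $Y_\ell$, every $\hat w_u$ to extend a listed tuple for its level and class, and the donors to have the stated membership, extension and disjointness properties. For each $n$, a first-order sentence $\theta_n$ says that such data exist with $|Y|\le n$ and at most $n$ donors.

We have shown that every structure in the class satisfies some $\theta_n$, and $\theta_n$ implies $\theta_{n+1}$. By compactness the axioms imply one $\theta_n$, and proof search finds it. Put $s=mn$.

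\para{Step 3: certificates.}
Given a set $Z$, call a tuple \emph{local} if it lies in $\Loc(x)\cup Z$ for some $x$. A \emph{certificate} is a countable structure with a set $Z$ of at most $s$ elements in which every element has a frame with two properties: its far values lie in $Z$, and it satisfies those of its predicate literals whose arguments form a local tuple.

By Steps 1 and 2, every countable model of $H$ yields a certificate. The structure generated by the constants, with its unary predicates, does not change.

Conversely, unravel a certificate by Step~1. On local tuples of $M'$, pull back the predicates along $h$. Every single element is local, so the unary predicates on $M$ are unchanged. By (U1), $h$ maps local tuples to local tuples, so all required literals on local tuples hold.

By (U2), a required literal of $w'_u$ on a non-local tuple contains an element that is new for $u$. Two different frames cannot share such an atom, since the new elements of the later one do not occur in the earlier one. Within one frame the literals are consistent. So we can make all these literals true, and obtain a model of $H$.

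Finally, being a certificate is expressible in MSO over $f$, the constants and the unary predicates. Quantify the elements of $Z$, and take definable partial functions $b_1,\dots,b_e$ whose values at $x$ cover $\Loc(x)\cup Z$. Only the values of a predicate $R$ of higher arity on local tuples matter. They are encoded by the sets
\[
S_{R,\bar\jmath}=\{x: R(b_{j_1}(x),\dots,b_{j_r}(x))\}.
\]
Quantify these sets existentially, and replace $R(\bar v)$ by the statement that $\bar v=(b_{j_1}(x),\dots,b_{j_r}(x))$ for some $\bar\jmath$ and some $x\in S_{R,\bar\jmath}$. Any choice of sets defines a relation in this way, and every relation is recovered on local tuples.

We obtain an MSO formula $H'[\bar y]$. By (e), a diagram mentions only $f$, constants, equality and unary predicates. So $\Delta\cup\{H[\bar t]\}$ is satisfiable if and only if $\Delta\cup\{H'[\bar t]\}$ has a countable model. Lemma~\ref{lem:unary} completes the proof.\qed

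\subsection{The Classification}
\para{Proof of Theorem~\ref{thm:main}.}
Necessity is Lemma~\ref{lem:undec}. For sufficiency, let $\Sat(\K)$ be decidable.

Under (a), the set $\T$ is finite. So there are finitely many diagrams, each finite, and finitely many outputs. Each test of $\Delta\cup\{H[\bar t]\}$ is an instance of $\Sat(\K)$, with the literals of $\Delta$ as ground assumptions. Lemma~\ref{lem:obs} then decides realizability.

Otherwise there is a computable function symbol, and $\K$ has one of the types (S1)--(S5).
\begin{itemize}
\item Types (S2) and (S4) are covered by Lemma~\ref{lem:unary}.
\item For type (S3), one of (b), (c), (d) holds. Apply Lemma~\ref{lem:b}, Lemma~\ref{lem:c} or Theorem~\ref{thm:sat}, respectively.
\item For type (S1), apply Lemma~\ref{lem:exist}. Satisfiability of $\forall\bar y.\psi$ is decidable by (F4) under (e), and by (F3) under (f).
\item For type (S5) but not (S1), condition (f) fails. So (e) holds, and Lemma~\ref{lem:e} applies.\qed
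\end{itemize}

\end{document}
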